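\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\,\mathrm{d}v_g}
\newcommand{\loc}{\mathrm{loc}}

\title[The generic functional inequality by one truncation]
{The generic functional inequality and Riccati pairs:\\ a proof by one truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, complete proof of the generic functional inequality of
Kaj\'ant\'o, Krist\'aly, Peter and Zhao, with weights and for an arbitrary
Sobolev potential. The \emph{additive} and \emph{multiplicative} forms are read
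off from one H\"older inequality, as in the classical vector field method. The
simplification lies in the integration by parts against a singular profile. If
the potential is truncated at levels where the modulus of the profile is almost
minimal, this step takes a single application of dominated convergence. The same
truncation proves the \emph{Riccati pair} criterion, even when the pole lies in
the domain. As an illustration, we obtain the Ghoussoub--Moradifam inequalities
on Cartan--Hadamard manifolds in the whole range of parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inequalities descending from Hardy's note \cite{Hardy} estimate a singular
integral of a function by an integral of its gradient; see Balinsky, Evans and
Lewis \cite{BEL} for an account. For radial weights in $\mathbb R^n$, Ghoussoub
and Moradifam \cite{GM} reduced their validity to a second order ODE, through the
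notion of \emph{Bessel pairs}. Kaj\'ant\'o, Krist\'aly, Peter and Zhao
\cite{KKPZ} then derived many Hardy inequalities, spectral gap estimates and
uncertainty principles on Riemannian manifolds from one generic inequality.

The purpose of this note is to simplify the proof of that inequality. Throughout,
$(M,g)$ is an $n$-dimensional Riemannian manifold, $\Omega\subseteq M$ is a
domain, $p>1$ and $p'=\frac p{p-1}$. We first state the unweighted case,
\cite[Theorem 1.1]{KKPZ}. The general case, which has a weight and no eikonal
assumption, is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let $\rho\in W^{1,p}_{\loc}(\Omega)$ be nonnegative, with $|\nabla_g\rho|=1$
a.e. Let $G\in C^1((0,\sup_\Omega\rho))$ and $H\in C^1(\mathbb R)$ satisfy
\begin{equation}\label{eq:G0}
G(\rho)\in L^{p'}_{\loc}(\Omega),\qquad G'(\rho)\in L^1_{\loc}(\Omega),
\end{equation}
and $H(0)=H'(0)=0$. Then every $u\in C_0^\infty(\Omega)$ satisfies the following
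inequalities.
\begin{itemize}
\item[{\rm (i)}] {\rm (Additive form)}
\[
\int_\Omega|\nabla_gu|^p\dv\ge
p\int_\Omega[G'(\rho)+G(\rho)\Delta_g\rho]H(u)\dv
-(p-1)\int_\Omega|G(\rho)H'(u)|^{p'}\dv .
\]
\item[{\rm (ii)}] {\rm (Multiplicative form)} Whenever the denominator is nonzero,
\[
\int_\Omega|\nabla_gu|^p\dv\ge
\frac{\left|\int_\Omega[G'(\rho)+G(\rho)\Delta_g\rho]H(u)\dv\right|^p}
{\left(\int_\Omega|G(\rho)H'(u)|^{p'}\dv\right)^{p-1}} .
\]
\end{itemize}
\end{theorem}

For $H(s)=|s|^p/p$, a lower bound on $\Delta_g\rho$ turns (i) into the criterion
of \emph{Riccati pairs}, \cite[Theorem 1.2]{KKPZ}. Its weighted form is Theorem
\ref{thm:riccati}, and its sign condition is discussed in Remark \ref{rem:sign}.

\begin{theorem}\label{thm:intro-riccati}
Let $\rho$ and $G$ be as in Theorem \ref{thm:intro}, and let $L,W$ be positive
continuous functions on $(0,\sup_\Omega\rho)$ with
\[
G'+LG-(p-1)|G|^{p'}\ge W.
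\]
Suppose that, as distributions, either $\Delta_g\rho=L(\rho)$, or
$\Delta_g\rho\ge L(\rho)$ and $G\ge0$. Then
\[
\int_\Omega|\nabla_gu|^p\dv\ge\int_\Omega W(\rho)|u|^p\dv,
\qquad\forall u\in C_0^\infty(\Omega).
\]
\end{theorem}

The known proofs of such results consist of an algebraic estimate and an
integration by parts.

In \cite{KKPZ}, the estimate comes from the convexity of $\xi\mapsto|\xi|^p$ at a
specially constructed vector. This gives (i), and (ii) follows by rescaling $H$
and optimizing. Convexity also underlies the Finsler version of Kaj\'ant\'o
\cite{Kajanto}, and a similar optimization appears in the identities for $C^1$
data of Cazacu, Flynn, Lam and Lu \cite{CFLL} and of Do, Flynn, Lam and Lu
\cite{DFLL}. We use H\"older's inequality instead, which needs neither the
auxiliary vector nor the optimization. This idea is not ours. It is the vector
field method of Mitidieri \cite{Mitidieri}, developed on manifolds by D'Ambrosio
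and Dipierro \cite[\S2]{DD}, and for smooth nonsingular data our argument reduces
to theirs.

At the stated generality, the work is in the integration by parts. The potential
$\rho$ is only a Sobolev function, while the profile $G$ may blow up, oscillate
and change sign near both ends of its interval. Thus $G(\rho)H(u)$ need not be an
admissible test function. In \cite{KKPZ} this step is carried out formally. The
closest detailed arguments that we know are the following.
\begin{itemize}
\item D'Ambrosio and Dipierro \cite[proof of Theorem 3.1]{DD} treat power
profiles. They shift, truncate and smooth $\rho$, and then take three successive
limits, using weak compactness and distinguishing cases according to the exponent.
\item Dr\'abek, Ka{\l}amajska and Skrzypczak \cite[\S\S2--3]{DKS} treat positive
monotone profiles, for supersolutions $\rho$ that may vanish on large sets. They
replace $\rho$ by $\min\{\rho+\delta,R\}$ and take two limits, assuming that the
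error terms at the level $R$ tend to zero.
\end{itemize}
We borrow the use of truncated test functions from these papers, but we
\emph{choose the levels according to the profile}. If $\rho$ is cut where $|G|$
is within $1$ of its infimum near each endpoint, the truncations $\rho_k$ satisfy
\[
|G(\rho_k)|\le1+|G(\rho)|.
\]
Every term is then dominated, so one passage to the limit handles all profiles
and all $p>1$. Selecting good levels is a familiar device in analysis, but we
have not seen it used for these inequalities.

Section \ref{sec:prelim} fixes the meaning of the terms containing the Laplacian.
Section \ref{sec:proof} proves the weighted forms of both theorems. In Section
\ref{sec:app} we remove a parameter restriction from \cite[Theorem 4.14]{KKPZ},
which its authors expected to be unnecessary.

\section{Preliminaries}\label{sec:prelim}

For $\rho\in W^{1,p}_{\loc}(\Omega)$ put
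$X=|\nabla_g\rho|^{p-2}\nabla_g\rho$, with $X=0$ where $\nabla_g\rho=0$. Since
$|X|\in L^{p'}_{\loc}(\Omega)$, the distribution
$\Delta_{g,p}\rho=\operatorname{div}_gX$ acts on every compactly supported
$\psi\in W^{1,p}(\Omega)$ by
\begin{equation}\label{eq:pairing}
\langle\Delta_{g,p}\rho,\psi\rangle=-\int_\Omega X\cdot\nabla_g\psi\dv .
\end{equation}
If $|\nabla_g\rho|=1$ a.e., then $\Delta_{g,p}\rho=\Delta_g\rho$. We use two
standard facts on Sobolev functions, see Gilbarg and Trudinger
\cite[\S\S7.2--7.4]{GT}.

\begin{itemize}
\item[\bf(S1)] (Chain rule) The gradient of a Sobolev function vanishes a.e.\ on
each of its level sets. If $F\in C^1([a,b])$ and
$\tilde\rho=\min\{\max\{\rho,a\},b\}$, then $F(\tilde\rho)$ is a bounded element
of $W^{1,p}_{\loc}(\Omega)$ with gradient
$\mathbf 1_{\{a<\rho<b\}}F'(\rho)\nabla_g\rho$.
\item[\bf(S2)] (Mollification) Let $\psi$ in \eqref{eq:pairing} be bounded and
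let $f\in L^1_{\loc}(\Omega)$. If $\Delta_{g,p}\rho=f$, the pairing equals
$\int_\Omega f\psi\dv$. If $\Delta_{g,p}\rho\ge f$ and $\psi\ge0$, it is at least
$\int_\Omega f\psi\dv$. If $\Delta_{g,p}\rho$ is a Radon measure and $\psi$ is
continuous, it is the integral of $\psi$ against that measure.
\end{itemize}
Fact (S2) holds because mollifications of $\psi$ in charts preserve nonnegativity
and converge in $W^{1,p}$, boundedly a.e., and uniformly if $\psi$ is continuous.

Now let $0<\rho<S\le\infty$ a.e., $F\in C^1((0,S))$ and
$\varphi\in C_0^1(\Omega)$. The expression
$\int_\Omega F(\rho)\varphi\,\Delta_{g,p}\rho\dv$ has two natural readings, and
we prove the generic inequality for both.

\begin{itemize}
\item[\bf(L)] It is a \emph{Lebesgue integral}, when this integral exists and is
finite. Here $\Delta_{g,p}\rho$ is a locally integrable function, or it is a
Radon measure and $\rho$ is continuous. If the measure $\varphi\Delta_{g,p}\rho$
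charges $\{\rho=0\}$ or $\{\rho=S\}$, the value of $F$ there means its one-sided
limit.
\item[\bf(W)] It is the \emph{weak} expression
$-\int_\Omega X\cdot\big(F'(\rho)\varphi\nabla_g\rho+F(\rho)\nabla_g\varphi\big)\dv$.
By (S1), this is the right side of \eqref{eq:pairing} whenever
$\psi=F(\rho)\varphi$ is weakly differentiable.
\end{itemize}
Under the hypotheses below, (W) is always defined, and the proof shows that (L)
agrees with it.

\section{Proof of main results}\label{sec:proof}

We begin with the weighted generic inequality, \cite[Theorem 3.1]{KKPZ}.

\begin{theorem}\label{thm:main}
Let $\rho\in W^{1,p}_{\loc}(\Omega)$ satisfy $0<\rho<S$ a.e., where
$S\in(0,\infty]$. Let $w,G\in C^1((0,S))$ and $H\in C^1(\mathbb R)$, with $w>0$
and $H(0)=H'(0)=0$. Put $F=Gw$ and assume that
\begin{equation}\label{eq:G}
w(\rho),\quad w(\rho)|G(\rho)|^{p'}|\nabla_g\rho|^p,\quad
F'(\rho)|\nabla_g\rho|^p\ \in L^1_{\loc}(\Omega).\tag{\textbf{G}}
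\end{equation}
For $u\in C_0^\infty(\Omega)$ set
\begin{gather*}
E=\int_\Omega w(\rho)|\nabla_gu|^p\dv,\qquad
J=\int_\Omega w(\rho)|G(\rho)H'(u)|^{p'}|\nabla_g\rho|^p\dv,\\
I=\int_\Omega\big[F'(\rho)|\nabla_g\rho|^p+F(\rho)\Delta_{g,p}\rho\big]H(u)\dv .
\end{gather*}
Then $|I|\le E^{1/p}J^{1/p'}$. In particular, one has
\begin{itemize}
\item[{\rm (i)}] {\rm (Additive form)} $E\ge pI-(p-1)J$;
\item[{\rm (ii)}] {\rm (Multiplicative form)} $E\ge|I|^p/J^{p-1}$, whenever $J>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\varphi=H(u)\in C_0^1(\Omega)$. H\"older's inequality for the measure
$w(\rho)\dv$ gives
\begin{equation}\label{eq:holder}
\int_\Omega|F(\rho)||X||\nabla_g\varphi|\dv
=\int_\Omega|\nabla_gu|\cdot|G(\rho)H'(u)||\nabla_g\rho|^{p-1}\,w(\rho)\dv
\le E^{1/p}J^{1/p'},
\end{equation}
which is finite by \eqref{eq:G}. The bound on $|I|$ therefore follows from the
identity
\begin{equation}\label{eq:parts}
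I=-\int_\Omega F(\rho)X\cdot\nabla_g\varphi\dv .
\end{equation}
In the reading (W) this is the definition. To prove it in the reading (L), take
$0<\sigma_k<\tau_k<S$ with $\sigma_k\to0$ and $\tau_k\to S$. Choose
$a_k\in(0,\sigma_k)$ and $b_k\in(\tau_k,S)$ such that
\[
|F(a_k)|\le1+\inf_{(0,\sigma_k)}|F|,\qquad
|F(b_k)|\le1+\inf_{(\tau_k,S)}|F|,
\]
and let $\rho_k=\min\{\max\{\rho,a_k\},b_k\}$. Wherever $F(\rho)$ is defined, we
have
\begin{equation}\label{eq:dom}
F(\rho_k)\to F(\rho)\qquad\text{and}\qquad|F(\rho_k)|\le1+|F(\rho)| .
\end{equation}
By (S1), we may insert $\psi=F(\rho_k)\varphi$ into \eqref{eq:pairing}:
\begin{equation}\label{eq:test}
\langle\Delta_{g,p}\rho,F(\rho_k)\varphi\rangle
+\int_{\{a_k<\rho<b_k\}}F'(\rho)|\nabla_g\rho|^p\varphi\dv
=-\int_\Omega F(\rho_k)X\cdot\nabla_g\varphi\dv .
\end{equation}
The first term is a Lebesgue integral by (S2). In view of \eqref{eq:dom}, the
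three integrands have integrable majorants, by (L), \eqref{eq:G} and
\eqref{eq:holder}, respectively. Dominated convergence gives \eqref{eq:parts}.

Finally, (ii) is the bound on $|I|$ raised to the power $p$, and (i) follows from
Young's inequality $pE^{1/p}J^{1/p'}\le E+(p-1)J$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} with $S=\sup_\Omega\rho$ contains all of
\cite[Theorem 3.1]{KKPZ}. There, $M$ is also complete and non-compact, and the
last condition in \eqref{eq:G} is imposed on $G'w$ and $Gw'$ separately.
Moreover, (ii) is stated there under the assumptions that $G$ has no zeros,
$\nabla_g\rho\ne0$ a.e., and $H'\ne0$ in a punctured neighborhood of $0$. These
imply $J>0$ for every $u\not\equiv0$. Indeed, $\Omega$ is connected and
non-compact, so $u(\Omega)$ is a nontrivial interval containing $0$, and hence
$H'(u)\ne0$ on a nonempty open set.
\end{remark}

Theorem \ref{thm:intro} is the case $w\equiv1$. Here \eqref{eq:G} becomes
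\eqref{eq:G0}, and $0<\rho<\sup_\Omega\rho$ a.e., because $|\nabla_g\rho|=1$ and
(S1) force every level set of $\rho$ to be null. We turn to Riccati pairs,
following \cite[Definition 3.1 and Theorem 3.2]{KKPZ}.

\begin{definition}
Let $\rho\in W^{1,p}_{\loc}(\Omega)$ be nonnegative with $|\nabla_g\rho|=1$ a.e.,
and let $S=\sup_\Omega\rho$. Let $L,W,w\colon(0,S)\to(0,\infty)$ be continuous,
with $w$ of class $C^1$. Then $(L,W)$ is a \emph{$(p,\rho,w)$-Riccati pair} if
some $G\in C^1((0,S))$ has the following properties:
\begin{itemize}
\item[\bf(R1)] condition \eqref{eq:G} holds;
\item[\bf(R2)] $\Delta_g\rho\ge L(\rho)$ as distributions, and $G\ge0$ unless
these two distributions are equal;
\item[\bf(R3)] $G'+\left(\frac{w'}w+L\right)G-(p-1)|G|^{p'}\ge W$ on $(0,S)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:riccati}
If $(L,W)$ is a $(p,\rho,w)$-Riccati pair, then
\[
\int_\Omega w(\rho)|\nabla_gu|^p\dv\ge\int_\Omega w(\rho)W(\rho)|u|^p\dv,
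\qquad\forall u\in C_0^\infty(\Omega).
\]
\end{theorem}

\begin{proof}
Keep the notation of the previous proof, with $H(s)=|s|^p/p$ and the reading (W).
The two integrals in \eqref{eq:test} converge as before, and (R2) and (S2) bound
the pairing from below. Hence
\begin{equation}\label{eq:lower}
pI\ge\int_\Omega F'(\rho)|u|^p\dv
+\liminf_{k\to\infty}\int_\Omega L(\rho)F(\rho_k)|u|^p\dv .
\end{equation}

Fatou's lemma applies to the last integral. This is clear if $G\ge0$. In general,
on each of the intervals $(0,\sigma_k)$ and $(\tau_k,S)$, either $F$ has constant
sign, or it has a zero and then $|F|\le1$ at the chosen level. So the bound in
\eqref{eq:dom} also holds for $F^-=\max\{-F,0\}$ in place of $|F|$. Since (R3)
gives $LF^-\le|F'|$, we get
\[
L(\rho)F(\rho_k)\ge-L(\rho)-|F'(\rho)|,
\]
and the right side is locally integrable by (R1) and (R2).

Theorem \ref{thm:main}/(i), \eqref{eq:lower} and (R3) now yield
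\[
E\ge\int_\Omega\big[F'+LF-(p-1)w|G|^{p'}\big](\rho)\,|u|^p\dv
\ge\int_\Omega w(\rho)W(\rho)|u|^p\dv .\qedhere
\]
\end{proof}

Theorem \ref{thm:intro-riccati} is again the case $w\equiv1$.

\begin{remark}\label{rem:sign}
In \cite{KKPZ}, the sign condition $G\ge0$ is imposed when the set
$\{\Delta_g\rho>L(\rho)\}$ has positive volume. This is exactly (R2) when
$\Delta_g\rho$ is a function. If $\Delta_g\rho$ has a singular part, that part
must count as a strict inequality, as it does in (R2); otherwise the criterion
would be false.

To see this, let $\Omega=\mathbb R^2$ and $\rho(x)=\max\{|x-e|,|x+e|\}\ge1$,
where $|e|=1$. This convex function satisfies $|\nabla\rho|=1$ and
$\Delta\rho=1/\rho$ off a line, and $\Delta\rho\ge1/\rho$ as a distribution. For
\[
p=4,\qquad w\equiv1,\qquad L(t)=t^{-1},\qquad G(t)=-(2t)^{-3},\qquad
W(t)=(2t)^{-4},
\]
condition (R1) holds and (R3) is an equality. However, take
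$u\in C_0^\infty(\mathbb R^2)$ equal to $1$ near the origin, and let
$u_R(x)=u(x/R)$. As $R\to\infty$, the integral of $|\nabla u_R|^4$ is
$O(R^{-2})$, whereas that of $W(\rho)u_R^4$ stays bounded away from zero.
\end{remark}

\section{Application: Ghoussoub--Moradifam-type inequalities}\label{sec:app}

Let $(M,g)$ be a Cartan--Hadamard manifold with $n\ge2$, and let $d_{x_0}$ be the
distance from $x_0\in M$. By the Laplace comparison theorem, see Greene and Wu
\cite{GW}, one has $\Delta_gd_{x_0}\ge(n-1)/d_{x_0}$ on $M\setminus\{x_0\}$,
where $d_{x_0}$ is smooth. The inequality holds distributionally on all of $M$,
since the flux of $\nabla_gd_{x_0}$ through small spheres around $x_0$ tends to
zero. As Theorem \ref{thm:riccati} allows $\rho$ to vanish, it applies on $M$
itself, without a capacity argument at the pole.

In $\mathbb R^n$, the next result is due to Ghoussoub and Moradifam \cite{GM}. On
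Cartan--Hadamard manifolds it is obtained in \cite[Theorem 4.14]{KKPZ}, by means
of hypergeometric functions, when $\alpha,\beta>0$ and
$\alpha\beta+\sqrt{\alpha\beta(\alpha\beta+2(n-2m-2))}\le2$. No such restriction
arises if (R3) is used as an inequality instead of being solved as an equation.

\begin{theorem}
Let $(M,g)$ be a Cartan--Hadamard manifold with $n\ge2$, and let $x_0\in M$. Let
$a,b>0$ and $\alpha,\beta,m\in\mathbb R$ be such that
$K:=n-2m-2+\min\{0,\alpha\beta\}>0$. Then
\[
\int_M\frac{(a+bd_{x_0}^\alpha)^\beta}{d_{x_0}^{2m}}|\nabla_gu|^2\dv\ge
\frac{K^2}4\int_M\frac{(a+bd_{x_0}^\alpha)^\beta}{d_{x_0}^{2m+2}}u^2\dv,
\qquad\forall u\in C_0^\infty(M).
\]
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:riccati} with $p=2$, $\Omega=M$, $\rho=d_{x_0}$ and
\[
w(t)=\frac{(a+bt^\alpha)^\beta}{t^{2m}},\qquad L(t)=\frac{n-1}t,\qquad
G(t)=\frac K{2t},\qquad W(t)=\frac{K^2}{4t^2}.
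\]
Condition (R2) holds because $G>0$. The function
\[
\frac{tw'(t)}{w(t)}=-2m+\alpha\beta\,\frac{bt^\alpha}{a+bt^\alpha}
\]
is bounded, and it is at least $K+2-n$. Thus $w(t)\le w(1)t^{K+2-n}$ for $t\le1$,
and $w$, $wG^2$ and $(Gw)'$ are all $O(t^{K-n})$ as $t\to0$. Since $K>0$, this
gives (R1). Finally, (R3) follows from
\[
G'+\Big(\frac{w'}w+L\Big)G-G^2\ge
\frac1{t^2}\Big(-\frac K2+\frac{K(K+1)}2-\frac{K^2}4\Big)=W.\qedhere
\]
\end{proof}

\end{document}
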